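# Short Loops and Pointwise Spectral Asymptotics in the Forbidden Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivrii's short loop asymptotics for the spectral function $e(x,x,0)$ of a semiclassical Schrödinger operator has an additive remainder, which exceeds the main part almost as soon as $x$ enters the forbidden region. We prove this asymptotics with an optimal *relative* remainder in a fixed two-sided neighbourhood of the turning surface. Deeper in the forbidden region we prove a Weyl formula with imaginary momenta, valid also at cut and focal points. In a magnetic field the first result survives exactly up to the depth $(h|\log h|)^{2/5}$.

## 0. Introduction

Let $e(x,y,\tau)$ be the kernel of the spectral projector of a Schrödinger operator in dimension $d$, and let $0$ be a regular value of the potential $V$. Ivrii [I1, Theorem 1.6] proved that near the turning surface $X^0=\{V=0\}$
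$$e(x,x,0)=\mathcal N(x)+O\bigl(h^{1-d}\gamma^{(d-2)/2}\bigr),\qquad \gamma=|V(x)|+h^{2/3}. \tag{0.1}$$
Here $\mathcal N$ is the Weyl term plus an Airy-type correction due to a short loop; we write it in the form (1.12). The remainder is sharp where $V\le h^{2/3}$, but it exceeds $\mathcal N$ once $V\ge C(h|\log h|)^{2/3}$. In the same local setting we prove the following.

(i) Without magnetic field, in an $h$-independent neighbourhood of $X^0$,
$$e(x,x,0)=\mathcal N(x)\Bigl(1+O\bigl(h\gamma^{-1}+V_+(x)^{1/2}\bigr)\Bigr). \tag{0.2}$$
This contains (0.1), improves it exponentially on the forbidden side, and is optimal (Theorem 1.4, Remark 1.5).

(ii) At any fixed depth in the forbidden region, $e(x,x,0)$ is comparable to an explicit Weyl-type integral over imaginary momenta. The ratio tends to $1$ under a non-return condition. The shortest paths to $X^0$ need be neither unique nor nondegenerate (Theorem 2.1).

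(iii) With a magnetic field, (0.2) holds for $V\le M(h|\log h|)^{2/5}$ with any $M$. It fails, as a uniform estimate, at every larger scale (Theorems 1.4 and 3.1).

Ivrii [I3] has since treated the off-diagonal case, again with additive remainders. Deleporte and Lambert [DL] obtained the Airy kernel with error $O(h^{1/3})$ in the layer $V=O(h^{2/3})$. Beyond these layers, the asymptotics of the spectral function known to us rely on separation of variables or exact formulas, as in [HZZ] for the isotropic oscillator. In general one has Agmon's upper bounds [Ag], and exponential lower bounds for eigenfunctions under a control assumption [TW]. The closest analogue of (ii) is the formula for the width of a shape resonance [HS, FLM]. It concerns one state at the bottom of a well and assumes a nondegenerate manifold of shortest paths.

We carry $\delta_x$ to the turning surface by the heat flow and apply the Tauberian method there. This is an operator version of the exponential tilting of Cramér and Bahadur–Ranga Rao [BR]. The short-time heat kernel was used formally in the Airy layer in [DLMS]. Justifying WKB solutions by Agmon estimates is the method of Helffer and Sjöstrand (see [DS]). That small non-analytic perturbations can spoil magnetic decay was shown, in a different regime, by Erdős [Er].

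## 1. Schrödinger operator near the turning surface

### 1.1. Main assumptions

Let $A$ be self-adjoint in $L^2(X)$, and let $\Omega\Subset X$ be a bounded open subset of $\mathbb R^d$. Smooth functions supported in a fixed neighbourhood of $\bar\Omega$ are assumed to lie in the domain of $A$, and on them
$$A=\sum_{j,k}P_jg^{jk}P_k+V,\qquad P_j=hD_j-V_j. \tag{1.1}$$
The coefficients are real and smooth, $(g^{jk})$ is positive definite, and
$$|V|+|\nabla V|\ge\epsilon_0\quad\text{in }\bar\Omega. \tag{1.2}$$
Elsewhere $A$ is arbitrary; it need not be semibounded.

In this chapter $x$ ranges over a fixed compact subset of $\Omega$ and $h$ is small. Constants depend only on these sets, on $\epsilon_0$, on the ellipticity constant, and on bounds for finitely many derivatives of the coefficients. The exponent $N$ is arbitrarily large and may change from line to line.

Let $a(x,\xi)$ be the principal symbol and $g=\det(g^{jk})^{-1}$. Covectors are measured by $(g^{jk})$ and vectors by the inverse matrix. We denote by $E(I)$ the spectral projectors of $h^{-1}A$ and put $E=E((-\infty,0])$, so that $e(x,x,0)=\|E\delta_x\|^2$.

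Let $\varrho(x)$ be the distance to $X^0$ in the Agmon metric $|V|\,|dx|^2$. On $X^+=\Omega\cap\{V>0\}$ let $S(x)$ be the Agmon distance to $\partial X^+$, and put $S=0$ elsewhere. Geodesics in $X^+$ are the projections of the zero-energy trajectories of
$$q(y,\eta)=|\eta|^2-V(y),$$
and their length element is $2V\,dt$. Along any trajectory of $q$,
$$\tfrac{d^2}{dt^2}V=2|\nabla V|^2+O(|\eta|^2). \tag{1.3}$$
By (1.2) and (1.3), a geodesic gains length at least $c\delta^3$ in each short time $\delta$. So a geodesic of length $l$ is traversed in time $O(l^{1/3}+l)$.

For the model operator $-\Delta+x_1$, separation of variables gives $e(x,x,0)=\mathcal E(x_1)$, where
$$\mathcal E(w)=(2\pi)^{1-d}\varpi_{d-1}\int_0^\infty r^{(d-1)/2}\operatorname{Ai}^2(w+r)\,dr \tag{1.4}$$
and $\varpi_n$ is the volume of the unit ball in $\mathbb R^n$. The asymptotics of $\operatorname{Ai}$ give $\mathcal E(w)\sim(2\pi)^{-d}\varpi_d|w|^{d/2}$ as $w\to-\infty$. As $w\to+\infty$ they give
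$$\tilde{\mathcal E}(w):=e^{\frac43w^{3/2}}\mathcal E(w)\sim(8\pi)^{-\frac{d+1}2}w^{-\frac{d+3}4},\qquad w\tilde{\mathcal E}'(w)=O(\tilde{\mathcal E}(w)). \tag{1.5}$$

### 1.2. General theory

We use two standard local facts; see [I2], [DS] and [I1, §1.2]. Fix $M_0>\sup_{\bar\Omega}|V|+1$ and $f\in C_0^\infty(\mathbb R;[0,1])$ equal to $1$ on $[-M_0,M_0]$. First, on $\bar\Omega$,
$$e(x,x,0)\le Ch^{-d},\qquad e(x,x,-M_0)=O(h^\infty). \tag{1.6}$$
Second, for $|t|\le t_0$ with a small constant $t_0$, the kernel of $f(A)e^{-itA/h}$ on $\bar\Omega\times\bar\Omega$ is
$$(2\pi h)^{-d}\int e^{i((x-y)\cdot\eta-tp(t,x,\eta))/h}\,b(t,x,\eta,h)\,d\eta+O(h^\infty). \tag{1.7}$$
Here $x\cdot\eta-tp$ solves the Hamilton–Jacobi equation, $p|_{t=0}=a$, and $b$ is a classical amplitude, compactly supported in $\eta$, with $b|_{t=h=0}=f(a)$.

Fix $\chi\in C_0^\infty((-1,1))$ equal to $1$ near $0$. For a finite positive measure $\nu$ put $\hat\nu(t)=\int e^{-it\mu}d\nu(\mu)$. We need the usual Tauberian argument in the following form.

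**Lemma 1.1.** *There is $\chi_1\in C_0^\infty((-1,1))$ such that for all $\nu$ and all $L>0$*
$$\Bigl|\nu((-\infty,0])-\frac1{2\pi i}\int\frac{\chi(t/L)\hat\nu(t)}{t-i0}\,dt\Bigr|\le \frac1L\int\chi_1(t/L)\hat\nu(t)\,dt. \tag{1.8}$$
*If $\varphi\in L^1$ is left-continuous and of bounded variation, and $\check\varphi(t)=\int e^{it\mu}\varphi(\mu)\,d\mu$, then*
$$\Bigl|\int\varphi\,d\nu-\frac1{2\pi}\int\chi(t/L)\check\varphi(t)\hat\nu(t)\,dt\Bigr|\le\frac{C\operatorname{Var}\varphi}{L}\int_{-L}^L|\hat\nu|\,dt. \tag{1.9}$$

*Proof.* By scaling, take $L=1$. For $\nu=\delta_\mu$ the left side of (1.8) is a bounded, rapidly decreasing function of $\mu$. Let $m_n$ be its supremum on $[n,n+1]$. Choose $\zeta\ge0$ with $\zeta\ge1$ on $[0,1]$ and with Fourier transform in $C_0^\infty((-1,1))$. The majorant $\sum m_n\zeta(\mu-n)$ has the form $\int\chi_1(t)e^{-it\mu}dt$, and integration against $\nu$ gives (1.8). Writing $\varphi$ as a superposition of indicators of half-lines gives (1.9). $\square$

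**Lemma 1.2.** *For $v\in L^2$ supported in $\Omega$ we have $\|Ev\|\le Ch^{-d/2-2}\|e^{-S/h}v\|$.*

*Proof.* For real Lipschitz $w$ supported in $\bar\Omega$,
$$\operatorname{Re}(Au,w^2u)\ge\int(Vw^2-h^2|\nabla w|^2)|u|^2\,dy.$$
Sum this over an orthonormal basis of the range of $E([-L,0])$. The left sides add up to $\operatorname{Tr}\bigl(wAE([-L,0])w\bigr)\le0$. Letting $L\to\infty$, we get
$$\int(Vw^2-h^2|\nabla w|^2)\,e(y,y,0)\,dy\le0.$$
Take $w=e^{(1-h)S/h}-1$. Since $|\nabla S|^2\le V_+$, the bracket is at least $\frac h4V(w+1)^2$ where $w+1\ge2/h$, and at least $-Ch^{-2}$ elsewhere. Also $V\ge cS^{2/3}$ on $X^+$ by (1.2). With (1.6) this gives $\int_\Omega e^{2S/h}e(y,y,0)\,dy\le Ch^{-d-4}$. It remains to use $\|Ev\|\le\int|v(y)|\,e(y,y,0)^{1/2}dy$. $\square$

### 1.3. Short loops and the main theorem

For small $t$, the function $p(t,x,\cdot)$ is strictly convex on a large ball. Its minimum point is the initial momentum of the unique short trajectory that leaves $x$ and returns to $x$ at time $t$. The action of this loop is $-F$, where $F(t,x)=t\min_\eta p$, and its energy is $\partial_tF$. Running through the same loop from its end shows that $F$ is odd in $t$. The initial velocity is $t\nabla V+O(t^2)$, so the energy is $V+\frac14t^2|\nabla V|^2+O(t^3)$. Hence
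$$F(t,x)=tV+\tfrac1{12}t^3|\nabla V|^2+O(t^5). \tag{1.10}$$

The next lemma is a smooth, odd version of the normal form of [CFU]. Put
$$W_0=\operatorname{sign}V\cdot(\tfrac32\varrho)^{2/3}.$$

**Lemma 1.3.** *(i) For small $t$ and $x$ near $X^0$ there are smooth functions $W(x)$ and $\sigma(t,x)$, with $\sigma$ odd in $t$ and $\partial_t\sigma>0$, such that*
$$F=W\sigma+\tfrac1{12}\sigma^3,\qquad W=V|\nabla V|^{-2/3}+O(V^2). \tag{1.11}$$
*For $V<0$ we have $\frac43|W|^{3/2}=\oint\xi\,dx$ along the short loop of energy $0$. This determines $W$ modulo $O(V_+^\infty)$.*

*(ii) $W_0$ is smooth up to $X^0$ from either side, and $W_0=W+O(V^2)$. Near any compact part of $X^0\cap\Omega$ we have $S=\frac23(W_0)_+^{3/2}$. If $V_j=0$, then $W=W_0$ for $V\le0$.*

*Proof.* (i) We use Moser's path method. Rescale $t$ and treat $v=V|\nabla V|^{-2/3}$ as an independent variable. Then $F$ is the member $\kappa=1$ of a family
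$$F_\kappa=vt+t^3/12+\kappa t^5r(t^2,x),$$
where $r$ is smooth near $0$ by Whitney's theorem on even functions. We have $\partial_tF_\kappa=G(t^2)$, where $G(u)=v+u/4+O(u^2)$ has a simple zero of size $O(v)$. Divide by $G$:
$$u^2r=\alpha+\beta(u)G(u),$$
with $\alpha=O(v^2)$ independent of $u$. The vector field $\partial_\kappa-\alpha\partial_v-t\beta(t^2)\partial_t$ annihilates $F_\kappa$ and is tangent to $\{t=v=0\}$. Its flow from $\kappa=1$ to $\kappa=0$ gives (1.11).

For $V<0$, the loop of energy $0$ corresponds to $\sigma=2|W|^{1/2}$, where $-F=\frac43|W|^{3/2}$.

(ii) Let $V_j=0$. By time reversal and uniqueness, the initial and final momenta of the loop are opposite. The gradient of $\frac12\oint\xi\,dx$ with respect to the base point is half their difference. Thus $u=\frac23|W|^{3/2}$ solves $|\nabla u|^2=|V|$ for $V<0$ and vanishes on $X^0$, so $u=\varrho$. Applying this to $-V$ treats the other side. Finally, short geodesics take a short time and so cannot reach $\partial\Omega$. Hence $S=\varrho$ in $X^+$ near the given compact set. $\square$

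Define
$$\mathcal N(x)=h^{-2d/3}\,(V/W)^{d/2}\,\mathcal E(h^{-2/3}W)\sqrt g. \tag{1.12}$$
The leading term of $\mathcal E$ at $-\infty$ produces exactly the Weyl term. The rest is the short loop correction; note that $(V/W)^{d/2}=|\nabla V|^{d/3}(1+O(V))$.

**Theorem 1.4.** *Assume (1.1) and (1.2). There is $\epsilon>0$ such that*
$$|e(x,x,0)-\mathcal N(x)|\le C\bigl(h\gamma^{-1}+V_+(x)^{1/2}\bigr)\,\mathcal N(x) \tag{1.13}$$
*in each of the following cases.*

*(i) $V_j=0$, $|V(x)|\le\epsilon$, and $W=W_0$ in (1.12).*

*(ii) The $V_j$ are arbitrary, $-\epsilon\le V(x)\le M(h|\log h|)^{2/5}$, and $W$ is given by Lemma 1.3(i). Here $M$ is arbitrary, and both $C$ and the smallness of $h$ depend on $M$.*

**Remark 1.5.** (a) The remainder is optimal. Take $A=-h^2\Delta+|x|^2-1-\tau$. Then $e(x,x,0)$ is constant as $\tau$ runs through a spectral gap of length $2h$. On the other hand, for $d\ge2$ formula (1.4) gives $-\mathcal E'/\mathcal E\asymp(1+|w|)^{-1}+w_+^{1/2}$. So at every $x$ in question
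$$h\,\partial_\tau\log\mathcal N\asymp h\gamma^{-1}+V_+^{1/2}.$$
For $d=1$ the same holds at least where $V\ge0$.

(b) As in [I1, Theorem 1.12], rescaling relaxes (1.2). Let $V_j=0$, $k=|\nabla V(x)|\ge Ch^{1/2}$ and $|V(x)|\le\epsilon k^2$. Apply (i) in a ball of radius $ck$, with semiclassical parameter $\asymp hk^{-2}$ and with $\varrho$ computed in that ball. The relative remainder becomes $h/(|V|+(hk)^{2/3})+V_+^{1/2}/k$.

### 1.4. The allowed side

Let $-\epsilon\le V(x)\le h^{2/3}$. Here $\mathcal N\asymp h^{-d}\gamma^{d/2}$ and (1.13) is Ivrii's estimate. We include a proof to fix the normalisation. For $0\le V\le h^{2/3}$, replacing $W$ by $W_0$ multiplies $\mathcal N$ by $1+O(h^{2/3})$, so it suffices to work with $W$.

Apply (1.8), with $L=t_0$, to the measure $f(\lambda)\,d_\lambda e(x,x,\lambda)$ in the variable $\mu=\lambda/h$. By the Morse lemma and (1.11), there are coordinates $(\sigma,\theta)$, replacing $(t,\eta)$, in which
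$$tp=\phi:=\sigma(W+|\theta|^2)+\sigma^3/12.$$
We claim that for $B\in C_0^\infty$ and $j=0,1$
$$I_j(B):=\iint(\sigma-i0)^{-j}e^{-i\phi/h}B\,d\sigma\,d\theta=O\bigl(\sigma_0^{1-j}\gamma^{d/2}\bigr),\qquad\sigma_0=h/\gamma. \tag{1.14}$$
Use a smooth dyadic partition in $\sigma$.

- On $|\sigma|\lesssim\sigma_0$, the function $(W\sigma+\sigma^3/12)/h$ has bounded derivatives in $\sigma/\sigma_0$. The Fourier transform of $(\sigma-i0)^{-1}$ vanishes on the positive half-line. So the $\sigma$-integral is $O(\sigma_0^{1-j}(1+|\theta|^2/\gamma)^{-N})$, and we integrate this in $\theta$.
- On $|\sigma|\asymp r\ge\sigma_0$, the $\theta$-integral is a symbol in $\sigma$ of size $(h/r)^{d/2}=\gamma^{d/2}(\sigma_0/r)^{d/2}$. Unless $r^2\asymp|W|$, integration by parts in $\sigma$ gains $(\sigma_0/r)^N$.
- For the boundedly many such $r$ with $r^2\asymp|W|$, we have $|W|\asymp\gamma$, and van der Corput's lemma gains $(\sigma_0/r)^{1/2}$. These pieces are $O(r^{1-j}\gamma^{d/2}(\sigma_0/r)^{(d+1)/2})$.

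This proves (1.14). The right side of (1.8) has the form $h^{-d}I_0$, so with (1.6)
$$e(x,x,0)=\frac{I_1(B)}{2\pi i\,(2\pi h)^{d}}+O(h^{1-d}\gamma^{d/2-1}).$$
Since $\partial_t\sigma|_{t=0}=V/W$, the amplitude $B$ equals $\sqrt g\,(V/W)^{d/2}$ for $\sigma=h=0$ and small $\theta$.

The same formula for $-h^2\Delta+x_1$ at $x_1=W$ represents $h^{-2d/3}\mathcal E(h^{-2/3}W)$, with some amplitude $\bar B$. We can write
$$B-\sqrt g\,(V/W)^{d/2}\bar B=hB_1+\sigma B_2+B_3,$$
where $B_3$ vanishes for small $\theta$. The first two terms are covered by (1.14). If $\epsilon$ is small, then $\partial_\sigma\phi\ge c>0$ on $\operatorname{supp}B_3$; taking $\phi$ as a variable gives $I_1(B_3)=O(h^\infty)$. This proves (1.13) in the present range.

### 1.5. The forbidden side

Now let $V(x)\ge h^{2/3}$. Suppose $K(t,\cdot)\in C_0^\infty(\Omega)$ tends to $\delta_x$ as $t\to+0$, and put $R=(h\partial_t+A)K$. Differentiate $e^{tA/h}E([-L,0])K(t)$ in $t$, integrate, and let $L\to\infty$:
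$$E\delta_x=e^{sA/h}EK(s)-h^{-1}\int_0^se^{tA/h}ER(t)\,dt. \tag{1.15}$$
Note that $\|e^{tA/h}E\|\le1$. We take the WKB solution
$$K=(4\pi ht)^{-d/2}e^{-\Phi(t,y)/h}\sum_{n\le N}(ht)^nb_n(t,y),\qquad\partial_t\Phi=a(y,i\nabla\Phi), \tag{1.16}$$
cut off to a small fixed ball around $x$. The $b_n$ are the smooth solutions of the transport equations, with $b_0(0,x)=\sqrt{g(x)}$.

**Proposition 1.6.** *In both cases of Theorem 1.4 there are*
$$s=V(x)^{1/2}|\nabla V(x)|^{-1}\bigl(1+O(V(x))\bigr),\qquad y_0=x+O(s^2),$$
*and a gauge with the following properties. The function $\Phi(s,\cdot)$ is real and attains its minimum $m=\frac23W(x)^{3/2}+O(h^N)$ at $y_0$. Further, $a(y_0,0)=O(h^N)$, $V_j(y_0)=O(s^2)$, and*
$$\|E\delta_x-e^{sA/h}EK(s)\|\le Ch^Ne^{-m/h}. \tag{1.17}$$

*Proof without magnetic field.* Here $\Phi$ is the action $\int_0^t(\frac14|\dot y|^2+V)\,dt'$ of the short extremal from $x$ to $y$. The function $t\Phi$ is the action in unit time for the potential $t^2V$. So it is smooth in $(t^2,y)$, and at $t=0$ it is a quarter of the squared Riemannian distance. In particular $\nabla_y^2\Phi\ge c/t$.

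Let $y(t)$, $0\le t\le s$, be the shortest path from $x$ to $X^0$, parametrised as a trajectory of $q$. It comes to rest at a point $y_0\in X^0$, and (1.3) gives the formula for $s$.

By Lemma 1.3(ii), $S$ is $C^1$ with Hessian bounded below. Hence $\Phi(t,\cdot)+S$ is strictly convex. It has a critical point at $y(t)$ with value $S(x)$, so
$$\Phi(t,y)+S(y)\ge S(x)+c|y-y(t)|^2/t,\qquad0<t\le s. \tag{1.18}$$
Therefore $\|e^{-S/h}R(t)\|\le Ch^Ne^{-S(x)/h}$, the cut-off terms included. Also $m=\Phi(s,y_0)=S(x)$. Now (1.17) follows from (1.15) and Lemma 1.2.

*Proof with magnetic field.* Construct (1.16) with the coefficients replaced by their Taylor polynomials of high degree at $x$. Then $\Phi(t,y)=\Phi(t,y,x)=-i\mathcal S(-it,y,x)$, where $\mathcal S$ is Hamilton's principal function, and $t\Phi$ and the $b_n$ are holomorphic near $(0,x)$. The symmetry and the composition law of $\mathcal S$ continue analytically. For real arguments they give
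$$\overline{\Phi(t,y,x)}=\Phi(t,x,y)=-\Phi(-t,y,x),\qquad 2\min_y\operatorname{Re}\Phi(t,y)=\mathcal L(2t),$$
where $\mathcal L(t)=\Phi(t,x,x)$.

Comparing Taylor series with (1.11), we find $\mathcal L=W\varsigma-\varsigma^3/12+O(t^N)$ for a real odd polynomial $\varsigma(t)$ with $\varsigma'(0)>0$. Let $2s$ be the small positive maximum point of $\mathcal L$, and let $y_0$ be the minimum point of $\operatorname{Re}\Phi(s,\cdot)$. By (1.10), $s$ has the stated form. Thus $s^5\le Ch|\log h|$, and $m=\frac12\mathcal L(2s)=\frac23W^{3/2}+O(h^N)$. The covector $i\nabla\Phi(s,y_0)$ is real, and its energy for the truncated symbol is $\partial_t\operatorname{Re}\Phi(s,y_0)=\mathcal L'(2s)=0$.

Write $\Phi=\sum_{n\ge0}t^{n-1}\phi_n(y)$, where $\phi_n$ is real for even $n$ and imaginary for odd $n$. The eikonal equation shows that $\phi_0$ is a quarter of the squared distance, and that
$$\partial_j\phi_1+iV_j=O(|y-x|),\qquad\phi_2=\tfrac12(V(x)+V(y))+O(|y-x|^2).$$
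By (1.10), $\phi_4(x)=-|\nabla V(x)|^2/12$. Hence $y_0=x+O(s^2)$, and the gauge transformation $e^{i\operatorname{Im}\Phi(s,\cdot)/h}$ has the required properties.

Let $\Phi^0$, $s^0$ and $y(t)$ be the objects of the non-magnetic case, with $y(t)=y(s^0)$ for $t\ge s^0$. The same expansions give
$$\operatorname{Re}\Phi-\Phi^0=O\bigl((t^2+|y-x|)^3/t\bigr).$$
We also have $s-s^0=O(s^3)$ and $|y(t)-x|\le Cst$, and $\partial_t\Phi^0=O(s^2+|y-x|^2/s^2)$ for $t\asymp s$. So (1.18) holds for $\operatorname{Re}\Phi$ with an extra term $-Cs^5$ on the right. Moreover $m=S(x)+O(s^5)$.

These losses amount to $e^{Cs^5/h}\le h^{-C'}$, where $C'$ depends on $M$ but not on $N$. The truncation adds to $R$ terms with a factor $|y-x|^N\le C(st)^N+C|y-y(t)|^N$, and these are negligible by the Gaussian decay in (1.18). So (1.17) follows as before. $\square$

### 1.6. Comparison with the model operator

We now finish the proof of Theorem 1.4. By an affine change of variables assume that $y_0=0$ and $g^{jk}(0)=\delta_{jk}$; then $g(x)=1+O(s^2)$. Put
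$$k=\nabla V(0),\qquad\omega=(h/s)^{1/2}\le Cs,$$
and rescale: $y=s\omega Y$, $\eta=\omega H$, $t=\omega t'$. The Hessian of $s\Phi(s,\cdot)$ at $0$ is $\frac12I+O(s^2)$. Hence
$$K(s,y)=(4\pi hs)^{-d/2}e^{-m/h}u(Y),$$
where $u-\bar u=O(s)$ in the Schwartz space and $\bar u=e^{-|Y|^2/4}$.

Let $\nu$ be the spectral measure of $h^{-1}A$ in the state $(s\omega)^{-d/2}u(Y)$. Let $\bar\nu$ be the analogous measure for $\bar A=-h^2\Delta+k\cdot y$ and $\bar u$. We claim that for $|t|\le t_0$
$$|\hat\nu(t)|+|\hat{\bar\nu}(t)|\le C\langle t'\rangle^{-2},\qquad|\hat\nu(t)-\hat{\bar\nu}(t)|\le Cs\langle t'\rangle^{-2}. \tag{1.19}$$

Both states are microlocalised at $(0,0)$. By (1.7), modulo $O(h^\infty)$,
$$\hat\nu(t)=(2\pi)^{-d}\iint e^{iY\cdot H-it'P}\,b\,\hat u(H)\,u^*(Y)\,dY\,dH,\qquad P=\frac{p}{s\omega}.$$
Here $u^*$ is the complex conjugate of $u$, and we may cut off to small $|y|+|\eta|$. There $b=1+O(|t|+h)$. For the model, $b=1$ and
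$$\bar p=k\cdot y+|\eta|^2-tk\cdot\eta+t^2|k|^2/3.$$

Give $t,\eta$ weight $1$ and $y$ weight $2$. Up to changes $O(s^2)$ in the coefficients, $a$ differs from the model symbol by terms of weight at least $3$. The Hamilton–Jacobi equation therefore yields
$$p-\bar p=O\bigl(h^N+(s^2+|y|)(|t|+|y|+|\eta|)+(|t|+|\eta|)^3\bigr),$$
$$\partial_y(p-\bar p)=O(s^2+|t|+|y|+|\eta|).$$
Consequently $P-\bar P$ and all its $Y$-derivatives are $O(s\langle t',Y,H\rangle^3)$.

Join $(P,b,u)$ linearly to the model data. Along this path $k\cdot\partial_YP\ge c$, and the higher $Y$-derivatives of $P$ are bounded. Differentiation along the path produces an amplitude which, together with its $Y$-derivatives, is $O(s\langle t'\rangle^4\langle Y,H\rangle^{-N})$. Repeated integration by parts in $Y$, with $e^{iY\cdot H}$ treated as part of the amplitude, proves (1.19).

Apply (1.9) with $L=t_0$ to $\varphi(\mu)=e^{2s\mu}\mathbf 1_{\mu\le0}$. Since $\operatorname{Var}\varphi=2$ and $|\check\varphi|\le1/(2s)$, we obtain
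$$\int\varphi\,d\nu=\int\varphi\,d\bar\nu+O(\omega).$$
On the other hand,
$$\|e^{sA/h}EK(s)\|^2=(4\pi)^{-d}(hs)^{-d/2}e^{-2m/h}\int\varphi\,d\nu.$$

For $\bar A$, the heat kernel issued from the point $s^2k$ equals, at time $s$, exactly $(4\pi hs)^{-d/2}e^{-2|k|^2s^3/(3h)}\bar u(Y)$. For it (1.15) holds with $R=0$. Hence
$$(4\pi)^{-d}(hs)^{-d/2}\int\varphi\,d\bar\nu=h^{-2d/3}|k|^{d/3}\tilde{\mathcal E}(\bar w),\qquad\bar w=h^{-2/3}|k|^{4/3}s^2\ge c.$$
By (1.5), $\int\varphi\,d\bar\nu\asymp\bar w^{-3/4}\asymp\omega/s$. So the error $O(\omega)$ is a relative error $O(s)$, and (1.17) gives
$$e(x,x,0)=h^{-2d/3}|k|^{d/3}\tilde{\mathcal E}(\bar w)\,e^{-2m/h}\,(1+O(s)).$$
Finally, $V/W=|k|^{2/3}(1+O(s^2))$ and $h^{-2/3}W=\bar w(1+O(s^2))$. By (1.5) the right side is $\mathcal N(x)(1+O(s))$. Since $s\asymp V(x)^{1/2}$, Theorem 1.4 is proved. $\square$

## 2. Spectral asymptotics deep in the forbidden region

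### 2.1. Preliminary analysis and main theorem

In this chapter $V_j=0$, the coefficients are independent of $h$, and (1.2) holds. Fix $x\in X^+$ such that
$$\text{every shortest path from $x$ to $\partial X^+$ ends inside $\Omega$.} \tag{2.1}$$
This says that the turning surface is nearer than the region where $A$ is unknown. For $-h^2\Delta+V$ on $\mathbb R^d$ with $\inf V<0<\liminf_{|y|\to\infty}V(y)$, it holds at every forbidden point once $\Omega$ is large enough.

Let $y(t,\xi)$ be the trajectory of $q$ issued from $(x,\xi)$, and let $\Sigma=\{\xi:q(x,\xi)=0\}$. Let $\mathcal K\subset\Sigma$ be the set of initial covectors of the shortest paths, and $\Lambda\subset X^0$ the set of their ends. Travel times are bounded (§1.1), so both sets are compact.

A shortest path arrives at $\Lambda$ at rest. By (1.3), for $\xi$ in a small neighbourhood $\mathcal U$ of $\mathcal K$, the function $V(y(t,\xi))$ has a nondegenerate minimum at a time $T(\xi)$ close to the arrival time. Put $\ell(\xi)=\int_0^{T(\xi)}\eta\cdot\dot y\,dt$. For $\xi\in\Sigma$ this is the Agmon length of the geodesic up to its closest approach to $X^0$. Define
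$$\mathcal M(x)=(2\pi h)^{-d}\int_{\Sigma\cap\mathcal U}\frac{h}{2T(\xi)}\,e^{-2\ell(\xi)/h}\;d\xi:dq, \tag{2.2}$$
where $d\xi:dq$ is the Leray density on $\Sigma$.

Since $d\ell=T\,dq$ on $\mathcal K$, this is the leading part of the Weyl-type integral
$$(2\pi h)^{-d}\int_{\mathcal U\cap\{a(x,i\xi)<0\}}e^{-2\ell(\xi)/h}\,d\xi.$$
We will see that $\ell\ge S(x)$ on $\Sigma\cap\mathcal U$, with equality only on $\mathcal K$. So the choice of the small neighbourhood $\mathcal U$ is immaterial.

**Theorem 2.1.** *(i) For small $h$, locally uniformly in $x$ satisfying (2.1),*
$$C^{-1}\mathcal M(x)\le e(x,x,0)\le C\mathcal M(x). \tag{2.3}$$
*In particular, $C^{-1}h^{(1-d)/2}\le e^{2S(x)/h}e(x,x,0)\le Ch^{1-d}$.*

*(ii) Suppose that the trajectories of $a$ issued from $\Lambda\times\{0\}$ exist for all $t>0$ in a part of $X$ where $A$ has the form (1.1), and that they never return to $\Lambda\times\{0\}$. Then*
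$$e(x,x,0)=(1+o(1))\,\mathcal M(x).$$

**Remark 2.2.** Both powers of $h$ in (i) occur. The first occurs when $\ell|_\Sigma$ has nondegenerate minima, and the second at the centre of a radial barrier.

The condition in (ii) holds for non-trapping potentials. It also holds off the coordinate axes for an oscillator with pairwise incommensurable frequencies. It cannot be dropped: for $h^2D^2+x^2-1$, the function $e(x,x,0)$ jumps by an amount $\asymp e^{-2S(x)/h}\asymp\mathcal M$ at $h=1/(2n+1)$, while $\mathcal M$ is continuous in $h$.

### 2.2. Phase function

We repeatedly use the following observation. The action $\int(\frac14|\dot y|^2+V)\,dt$ of a path in $\overline{X^+}$ is at least its Agmon length, with equality only at zero energy.

**Lemma 2.3.** *Distinct shortest paths meet only at $x$. Moreover, $\det\partial_\xi y(t,\xi)\ne0$ for $\xi\in\mathcal K$ and $0<t\le T(\xi)$.*

*Proof.* A meeting in $X^+$ with different velocities would produce a shortest path with a corner. At any other meeting, including one on $X^0$, the momenta agree. The two paths then coincide, since they have covered the same length.

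For $t'<T$ the path minimises the action on $[0,t']$ among nearby paths with the same ends. By Jacobi's theorem there are no conjugate points before $T$.

Suppose that a Jacobi field has $\delta y(0)=\delta y(T)=0$ and $\delta\eta(T)=v$. Let $t=T-\varepsilon$, and let $\Phi(t,\cdot)$ be the action from $x$, defined near $y(t)$. Then $\Phi(t,\cdot)+S$ has a local minimum at $y(t)$. We have $\delta\eta=\nabla^2\Phi\,\delta y$ and, identifying vectors with covectors, $\delta y=-2\varepsilon v+O(\varepsilon^2)$. Using $S=\frac23W_0^{3/2}$ and $V(y(t))=\varepsilon^2|\nabla V|^2+O(\varepsilon^4)$, we get
$$0\le\nabla^2(\Phi+S)(\delta y,\delta y)=-2\varepsilon|v|^2+2\varepsilon\frac{\langle v,\nabla V\rangle^2}{|\nabla V|^2}+O(\varepsilon^2).$$
So $v$ is parallel to $\nabla V$, and the Jacobi field is a multiple of $(\dot y,\dot\eta)$. Since $\dot y(0)\ne0$, it vanishes. $\square$

Let $\Gamma=\{(t,y(t,\xi)):\xi\in\mathcal K,\ 0\le t\le T(\xi)\}$. By the lemma, the solution (1.16) continues to a neighbourhood $\mathcal O$ of $\Gamma$, with leading term
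$$(2\pi h)^{-d/2}|\det\partial_\xi y|^{-1/2}e^{-\Phi/h}.$$
Now $\Phi(T,\cdot)$ need not have a minimum at the end of a shortest path. We remedy this by stopping the heat flow at a time that depends on $y$.

Near $\Lambda$ use the coordinates $y_1=V$ and $y'\in X^0$, with $y'$ constant along the gradient lines of $V$. Recall that $\partial_t\Phi=y_1-|\nabla\Phi|^2$. At the ends of $\Gamma$ we have $\nabla\Phi=0$ and $\partial_t\partial_1\Phi=1$. So the equation
$$\partial_1\Phi(t,y)=C_1y_1$$
defines a smooth function $t=s(y)$ in a small neighbourhood $\mathcal V$ of $\Lambda$. Just before the ends of $\Gamma$ we have $\partial_1\Phi<0<C_1y_1$, that is, $t<s(y)$. Extend $s$ to a smooth positive function on $\bar\Omega$ such that $t<s(y)$ on all of $\Gamma$ except the ends. Put $\Psi(y)=\Phi(s(y),y)$ for $y\in\mathcal V$.

**Lemma 2.4.** *If $C_1$ is large and $\mathcal V$, $\mathcal O$ are small, then*
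$$\Phi(t,y)+S(y)\ge S(x)\quad\text{in }\mathcal O\cap\{0<t\le s(y)\}, \tag{2.4}$$
*with equality only on $\Gamma$. Further,*
$$\Psi(y)=S(x)+G(y')\bigl(1+O(y_1)\bigr)+\kappa(y)y_1^2, \tag{2.5}$$
*where $G$ and $\kappa$ are smooth, $\kappa\ge c>0$, and $G\ge0$ vanishes exactly on $\Lambda$. For $y_1=0$ and $t=s(y)$ we have $|\nabla\Phi|^2\le CG$.*

*Proof.* If the trajectory leading to $(t,y)$ stays in $\overline{X^+}$, then (2.4) and its equality case follow from the observation above. This covers the points away from the ends of $\Gamma$.

Near the ends, let $y_1\ge0$ and $t\le s(y)$. Then $\partial_1\Phi\le C_1y_1$, so the final velocity satisfies $\dot y_1\le Cy_1$. Had the trajectory visited $\{y_1<0\}$, (1.3) would give $\dot y_1>c\sqrt{y_1}$. This is impossible for small $y_1$, so these points are covered too.

In particular $G=\Psi(0,\cdot)-S(x)$ is nonnegative and vanishes exactly on $\Lambda$. Being smooth and nonnegative, it satisfies $|\nabla G|^2\le CG$. We have
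$$\nabla\Psi=\nabla\Phi+(y_1-|\nabla\Phi|^2)\nabla s.$$
At $y_1=0$, where $\partial_1\Phi=0$, this gives $|\nabla\Phi|^2\le CG$ and $\partial_1\Psi=O(G)$. On $\Lambda$ we have $\partial_1s=C_1-\partial_1^2\Phi$, hence $\partial_1^2\Psi=2C_1-\partial_1^2\Phi>0$. This proves (2.5).

Finally, for $y_1<0$ we have $\partial_t\Phi<0$, so $\Phi(t,y)\ge\Psi(y)>S(x)$. $\square$

### 2.3. Reduction to the turning surface

Multiply $K$ by a cut-off supported in $\mathcal O$ and equal to $1$ near $\Gamma$. By Lemma 2.4, $R=(h\partial_t+A)K$ satisfies
$$\|e^{-S/h}\mathbf 1_{t<s(y)}R(t)\|\le Ch^Ne^{-S(x)/h}.$$
For $\mu\le0$ put $w_\mu=h^{-1}\int_0^{s(y)}e^{\mu t}K\,dt$. Direct differentiation gives
$$(A-h\mu)w_\mu=\delta_x-\psi_\mu+h^{-1}\int_0^{s(y)}e^{\mu t}R\,dt,$$
where
$$\psi_\mu=e^{\mu s}\Bigl[K+2h\langle\nabla s,\nabla K\rangle+h|\nabla s|^2(\partial_t+\mu)K+hK\sum\partial_j(g^{jk}\partial_ks)\Bigr]_{t=s(y)}.$$
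Thus
$$\psi_\mu=(2\pi h)^{-d/2}e^{\mu s}(B_0+hB'+h\mu B'')e^{-\Psi/h},$$
with amplitudes bounded in $C_0^\infty(\mathcal V)$, and $B_0=|\det\partial_\xi y|^{-1/2}$ on $\Lambda$.

For a $C^1$ family $v_\mu$ and a bounded interval $I=(\alpha,\beta]$, let $\int_IdE_\mu\,v_\mu$ be the limit of the Riemann sums $\sum E(I_n)v_{\mu_n}$. Summation by parts shows that the limit exists and that
$$\Bigl\|\int_IdE_\mu\,v_\mu-E(I)v_\beta\Bigr\|\le\int_I\|E(I)\partial_\mu v_\mu\|\,d\mu. \tag{2.6}$$
By elliptic regularity, $v_\mu$ may be a distribution with compact support in $\Omega$. A scalar factor $\varphi(\mu)$ comes out of the integral as $\varphi(A/h)$, so the integral of $(A-h\mu)w_\mu$ vanishes. With Lemma 1.2 we obtain, uniformly in bounded $I\subset(-\infty,0]$,
$$E(I)\delta_x=\int_IdE_\mu\,\psi_\mu+O(h^Ne^{-S(x)/h}). \tag{2.7}$$

Define $Z>0$ and a probability measure $\pi_h$ on $X^0\cap\mathcal V$ by
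$$Z\,d\pi_h=h\,e^{-2\Psi/h}\,dy:dV.$$
Then $Z\ge ch^{(d+1)/2}e^{-2S(x)/h}$, and $\pi_h$ concentrates on $\Lambda$. For $B\in C_0^\infty(\mathcal V)$ put
$$u[B]=Z^{-1/2}Be^{-\Psi/h},\qquad\|B\|_*^2=\int|B|^2d\pi_h.$$

**Proposition 2.5.** *Uniformly for $B$ in bounded subsets of $C_0^\infty(\mathcal V)$, we have $\|E(I)u[B]\|\le C$ for all intervals $I$ of length $1$. For each fixed $I=(\alpha,\beta]$,*
$$\Bigl|\,\|E(I)u[B]\|^2-|I|\,\|B\|_*^2\Bigr|\le C_0L^{-1}\|B\|_*^2+o(1). \tag{2.8}$$
*Here $C_0$ is absolute and $L$ is a small positive constant. Under the hypothesis of Theorem 2.1(ii), $L$ is arbitrary.*

*Proof.* By (2.5), only the region $G\le h^{4/5}$, $|y_1|\le h^{2/5}$ matters in the integrals below. There
$$\Psi=S(x)+G+\kappa(0,y')y_1^2+O(h^{6/5}).$$
Hence $\int_{\mathcal V}e^{-2\Psi/h}dy\asymp h^{-1/2}Z$. Integration by parts gives, up to negligible boundary terms,
$$\int|\nabla\Psi|^{2n}e^{-2\Psi/h}dy\le Ch\int|\nabla\Psi|^{2n-2}e^{-2\Psi/h}dy.$$
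So $u=u[B]$ satisfies $\|(h^{1/2}D)^\alpha u\|\le C_\alpha h^{-1/4}$ for all multi-indices $\alpha$. In particular $u$ is microlocalised on $\Lambda\times\{0\}$. Put $U(t)=e^{-itA/h}$ and $\hat\nu(t)=(U(t)u,u)$.

Let $t=h^{1/2}t'$ with $t'$ bounded. Then $\|(A-V)e^{-itV/h}u\|\le Ch^{3/4}$, and Duhamel's formula gives $U(t)u=e^{-itV/h}u+O(h^{1/4})$. Therefore
$$h^{1/2}\hat\nu(h^{1/2}t')=\int|B|^2\Bigl(\int_{\mathbb R}e^{-it'Y-2\kappa Y^2}dY\Bigr)d\pi_h+o(1). \tag{2.9}$$
The main term is nonnegative, and its integral over $t'\in\mathbb R$ is $2\pi\|B\|_*^2$.

Near $\Lambda\times\{0\}$ the field $H_a$ is transversal to $\{\xi_1=0\}$. Solve $H_a\theta=1$ there, with $\theta=0$ on $\{\xi_1=0\}$. Cut $\theta$ off, and let $\Theta$ be a self-adjoint, compactly supported quantisation of it. Since $\theta$ vanishes at $\xi=0$, we have $\|\Theta^nu\|\le Ch^{n/2-1/4}$.

Microlocally $\frac ih[A,\Theta]=1+O(h)$. So for $v_1,v_2\in\{u,\Theta u\}$ and $|t|\le L$ with $L$ small,
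$$t\,(U(t)v_1,v_2)=(U(t)v_1,\Theta v_2)-(U(t)\Theta v_1,v_2)+O(h^{1/2}).$$
Applying this twice gives $t^2\hat\nu(t)=O(h^{1/2})$. Hence $h^{1/2}|\hat\nu(t)|\le C\langle t'\rangle^{-2}$ for $|t|\le L$. Under the non-return hypothesis, propagation of singularities gives $\hat\nu=O(h^\infty)$ on compact subsets of $\mathbb R\setminus0$, and this bound holds for every $L$.

Together with (2.9), it follows that
$$\int_{-L}^L|\hat\nu|\,dt=2\pi\|B\|_*^2+o(1),\qquad\int\chi(t/L)\check\varphi\,\hat\nu\,dt=2\pi|I|\,\|B\|_*^2+o(1)$$
for $\varphi=\mathbf 1_I$. Both assertions now follow from (1.9). $\square$

### 2.4. Calculations

*Proof of Theorem 2.1.* Put $B_\mu=e^{\mu s}B_0$ and $Z_1=(2\pi h)^{-d}Z$. The error in (2.7) is negligible compared with $Z_1^{1/2}$.

*Upper bound.* Since $s\ge c>0$, (2.6) and Proposition 2.5 bound the integral in (2.7) over $(-n-1,-n]$ by $Ce^{-cn}Z_1^{1/2}$. Hence $e(x,x,0)\le CZ_1$, and large $|\mu|$ contribute an arbitrarily small part of $Z_1$. On a bounded range of $\mu$ we may replace $\psi_\mu$ by $Z_1^{1/2}u[B_\mu]$, with error $O(hZ_1^{1/2})$.

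*Lower bound.* We look for a spectral window on which the direction of $B_\mu$ hardly changes. Let $n(\mu)=\|B_\mu\|_*$ and $\tilde B_\mu=B_\mu/n(\mu)$. Then $(\log n)'$ is the mean of $s$ for the probability measure $|\tilde B_\mu|^2d\pi_h$, and $\|\partial_\mu\tilde B_\mu\|_*^2=\frac12(\log n)''$ is its variance. Therefore
$$\int_{-\infty}^0\|\partial_\mu\tilde B_\mu\|_*^2\,d\mu\le\max s.$$
Fix $l=2C_0/L$ and an integer $J\ge16\,l\max s$. Divide $(-Jl,0]$ into $J$ intervals of length $l$. By the Cauchy–Schwarz inequality, one of them, $I$, satisfies $\int_I\|\partial_\mu\tilde B_\mu\|_*d\mu\le\frac14$. By (2.6) and (2.8),
$$\Bigl\|\int_IdE_\mu\,u[\tilde B_\mu]\Bigr\|\ge(l/2)^{1/2}-\tfrac14(2l)^{1/2}-o(1)\ge c.$$
Since $B_0\ne0$ on $\Lambda$, we have $n\ge c$ on $[-Jl,0]$. Applying $n(A/h)$ gives $e(x,x,0)\ge\|E(I)\delta_x\|^2\ge cZ_1$.

*Asymptotics.* In case (ii) the right side of (2.8) is $o(1)$. For an interval $I=(\beta-\delta,\beta]$, (2.6) then gives
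$$\Bigl\|\int_IdE_\mu\,u[B_\mu]\Bigr\|=\delta^{1/2}n(\beta)+O(\delta^{3/2})+o(1).$$
Add the squares over a partition of $(-J,0]$. Letting $h\to0$, then $\delta\to0$, then $J\to\infty$, we get
$$e(x,x,0)\sim Z_1\int_{-\infty}^0n(\mu)^2d\mu=(2\pi h)^{-d}\int_{X^0}\frac h{2s}\,|B_0|^2e^{-2\Psi/h}\,dy:dV. \tag{2.10}$$

*Identification with $\mathcal M$.* In all cases the right side of (2.10) is $\asymp Z_1$. It remains to show that it equals $(1+o(1))\mathcal M$.

Near the ends of $\Gamma$, the surface $t=s(y)$ is parametrised both by $y$ and by $\xi$. At the ends $\dot y=0$, so the Jacobian of $\xi\mapsto y$ there is $\det\partial_\xi y$. Thus $|B_0|^2dy=d\xi$ on $\Lambda$.

Conservation of energy gives $-q(x,\xi)=y_1-|\nabla\Phi|^2$. By Lemma 2.4, $\Sigma$ therefore corresponds to a graph $y_1=O(G(y'))$. In the parameter $y'$, the densities $d\xi:dq$ and $|B_0|^2dy:dV$ agree on $\Lambda$.

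On this graph, $\Psi=S(x)+G+O(G^2)$ is the length of the geodesic up to time $s(y)$. At that time $y_1$ and $\dot y_1$ are $O(G)$. By (1.3),
$$T(\xi)-s(y)=O(G),\qquad\ell=S(x)+G+O(G^2).$$
Both integrals concentrate on $\{G\le h^{4/5}\}$, where the ratio of their integrands tends to $1$ uniformly. This proves (2.3) and (ii). The powers of $h$ in (i) follow from $ch^{(d+1)/2}\le e^{2S(x)/h}Z\le Ch$.

Finally, let $x$ move slightly. Its shortest paths stay close to the old ones, and $\Phi$ and $s$ vary smoothly. The proofs of (2.4) and (2.5) are unchanged, and the strict inequality in (2.4) on the cut-off region persists. So the constants in (i) are locally uniform. $\square$

## 3. Magnetic field: the range is optimal

On $X=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ consider
$$A=h^2D_1^2+(hD_2-x_1)^2+x_1.$$
Theorem 1.4 is uniform in the coefficients, so it also applies to $h$-dependent perturbations of $A$ that are bounded in $C^\infty$.

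**Theorem 3.1.** *Let $r=r(h)\le\epsilon$, with $\epsilon$ small and $r/(h|\log h|)^{2/5}\to\infty$. There are real functions $\alpha,\beta$, supported in $\{r/2\le x_1\le5r/8\}$ and $O(h^\infty)$ with all derivatives, with the following property. At $x=(r,0)$ the operator*
$$\tilde A=h^2D_1^2+(hD_2-x_1-\alpha)^2+x_1+\beta$$
*has the same main part $\mathcal N(x)$ as $A$, but its spectral function satisfies, for small $h$,*
$$\tilde e(x,x,0)\ge e^{cr^{5/2}/h}\max\bigl(\mathcal N(x),\,e(x,x,0)\bigr).$$

*Proof.* The perturbation affects neither $V(x)$ nor the loops in $\{V\le0\}$, so the same $W$ and $\mathcal N(x)$ serve both operators. The equations of motion are linear, and solving them gives
$$F=tx_1+\tfrac t4(1-t\cot t)=tx_1+\tfrac{t^3}{12}+\tfrac{t^5}{180}+O(t^7).$$
Hence $W=x_1+\frac4{45}x_1^2+O(x_1^3)$. Put
$$\omega=r^{5/2}/h,\qquad m=\tfrac23r^{3/2}+\tfrac4{45}r^{5/2}.$$
Then $\mathcal N(x)\le h^{-C}e^{-2m/h+Cr\omega}$.

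The operator $A$ is the direct sum over $\eta\in h\mathbb Z$ of the oscillators $h^2D_1^2+U_\eta$, where $U_\eta=x_1+(x_1-\eta)^2$. Bound the spectral function of each by its heat kernel, and sum Mehler's formula over $\eta$. For $t=2r^{1/2}$ this gives
$$e(x,x,0)\le h^{-C}\exp\bigl(-h^{-1}[tr+\tfrac t4(1-t\coth t)]\bigr)\le h^{-C}e^{-2m/h+Cr\omega}.$$

We build an eigenfunction of $\tilde A$ by switching from one separated solution to another, a device familiar from counterexamples to unique continuation. Choose $\eta_j=jr/3+O(h)$ in $h\mathbb Z$, $j=1,2$. The first oscillator has an eigenvalue $\lambda\in(-2h,0]$ with a real normalised eigenfunction $f_1$. Let $f_2$ be the solution of $(h^2D_1^2+U_{\eta_2}-\lambda)f_2=0$ that decays at $+\infty$. We take both positive on $[r/2,\infty)$ and equal at $3r/4$.

The one-dimensional WKB estimates [Ol] give $-hf_j'/f_j=U_{\eta_j}^{1/2}+O(h/r)$ on $[r/2,r]$. They also give
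$$-h\log f_1(r)=\int_0^r\Bigl(z^{1/2}+\frac{(z-r/3)^2}{2z^{1/2}}\Bigr)dz+O(r^3+h|\log h|)=m+O(r^3+h|\log h|).$$
On $[r/2,r]$ we therefore have
$$\bigl(\log(f_2/f_1)\bigr)'=\frac{r(2x_1-r)}{6h\sqrt{x_1}}\,(1+O(r))+O(1/r).$$
So $f_2/f_1\le e^{-c\omega}$ on $[r/2,5r/8]$, while $f_2(r)\ge e^{c\omega}f_1(r)$.

Let $\zeta$ be a smooth function of $x_1/r$, equal to $0$ for $x_1\le r/2$ and to $1$ for $x_1\ge5r/8$. Put
$$u=f_1e^{i\eta_1x_2/h}+\zeta f_2e^{i\eta_2x_2/h}.$$
Then $u$ lies in the domain of $A$, $\|u\|\le C$, and
$$(A-\lambda)u=v\,e^{i\eta_2x_2/h},\qquad v=-h^2(2\zeta'f_2'+\zeta''f_2).$$
The function $v$ is real and supported in the strip, where $|u|\ge f_1/2$. With $n=(\eta_2-\eta_1)/h$, for any real $\alpha$ and $\beta$,
$$\operatorname{Im}\bigl(u^*(\tilde A-\lambda)u\bigr)=vf_1\sin nx_2+h\,\partial_2(\alpha|u|^2).$$
This vanishes if
$$\alpha=\frac{vf_1\cos nx_2}{hn|u|^2}.$$
We can then choose a real $\beta$, supported in the strip, such that $(\tilde A-\lambda)u=0$. Every derivative of $\alpha$ and $\beta$ is $O(h^{-C}e^{-c\omega})$, which is $O(h^\infty)$ because $\omega/|\log h|\to\infty$.

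The difference $\tilde A-A$ is a symmetric first-order operator with compact support, so $\tilde A$ is self-adjoint on the domain of $A$. Consequently
$$\tilde e(x,x,0)\ge\frac{|u(x)|^2}{\|u\|^2}\ge cf_2(r)^2\ge h^C\exp\bigl(-2m/h+(2c-Cr^{1/2})\omega\bigr).$$
For small $\epsilon$ and $h$ this proves the theorem. $\square$

**Problem 3.2.** Two cases are not treated here. The first is to find the analogue of Theorem 2.1 when a shortest path ends at a critical point of $V$. The second is to extend Theorem 1.4(ii) to a fixed neighbourhood of $X^0$ for analytic coefficients, which Theorem 3.1 does not exclude.
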